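\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\Chi}{\mathsf{Chi}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Sl}{S_{\boldsymbol\lambda}}
\newcommand{\Sa}{S_{\boldsymbol\lambda_a}}

\begin{document}

\title[The Model Theorem for Multishifts on Trees]{A Short Proof of the Model Theorem for Multishifts on Products of Rooted Directed Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavan, Pradhan and Trivedi introduced analogs of the Szeg\"o, Bergman and Drury--Arveson $d$-shifts on directed Cartesian products of rooted directed trees. For locally finite trees of finite branching index, they realized these as multiplication tuples on spaces of vector-valued holomorphic functions on the unit ball, with explicit reproducing kernels. We give a short proof of this theorem. In a tensor product of Haar-type bases, each of these multishifts is an orthogonal sum of classical multishifts, and the model and its kernel can be read off. No linear systems, moment computations or wandering subspace theorem are needed. The same basis classifies these multishifts for every positive value of the parameter, apart from the isometric case in one variable.
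\end{abstract}

\maketitle

\section{Introduction}

Chavan, Pradhan and Trivedi \cite{CPT} brought weighted shifts on rooted directed trees \cite{JJS} and classical multishifts \cite{JL} under one definition, that of a multishift on a directed Cartesian product of rooted trees. Their leading examples are tree analogs of the multiplication tuples associated with the kernels $(1-\inp{z}{w})^{-a}$ on the unit ball. The central result about these examples, announced in the abstract and the opening chapter of \cite{CPT}, is a function model with an explicit kernel \cite[Theorem 5.2.6]{CPT}. We prove it here, in full, by exhibiting one orthonormal basis. Only elementary Hilbert space theory is used, and the references serve for attribution and comparison.

We begin with notation. The set $\mathbb N$ contains $0$. For $\alpha\in\mathbb N^d$, the symbols $|\alpha|$, $\alpha!$ and $z^\alpha$ have their usual meaning, and $\epsilon_1,\dots,\epsilon_d$ are the coordinate unit vectors. We write $(x)_n=x(x+1)\cdots(x+n-1)$, with $(x)_0=1$, and $\mathbb B^d$ for the open unit ball of $\mathbb C^d$. The orthogonal projection onto a subspace $\mathcal M$ is $P_{\mathcal M}$. A Hilbert space of functions with values in a Hilbert space $E$ is a \emph{reproducing kernel Hilbert space} if the evaluation maps $\mathrm{ev}_z$ are bounded. Its kernel is then $\kappa(z,w)=\mathrm{ev}_z\,\mathrm{ev}_w^*$.

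\subsection{Classical Multishifts}

A \emph{classical multishift} is a $d$-tuple of operators whose $j$th member sends each vector $f_\alpha$ of an orthonormal basis $\{f_\alpha\}_{\alpha\in\mathbb N^d}$ to a positive multiple of $f_{\alpha+\epsilon_j}$. Fix a real number $a>0$, and for $\alpha,\beta\in\mathbb N^d$ put
\[
\omega_j(\alpha)=\sqrt{\frac{\alpha_j+1}{|\alpha|+a}},\qquad
c_\beta(\alpha)=\frac{\beta!\,(|\beta|+a)_{|\alpha|}}{(\beta+\alpha)!},\qquad
k_\beta(z,w)=\sum_{\alpha\in\mathbb N^d}c_\beta(\alpha)\,z^\alpha\overline w^{\alpha}.
\]
Thus $k_0(z,w)=(1-\inp zw)^{-a}$, and the $\omega_j(\alpha)$ are the weights of the multiplication tuple associated with $k_0$. Directly from the definitions,
\begin{equation}\label{ratio}
c_\beta(\alpha)=\omega_j(\beta+\alpha)^2\,c_\beta(\alpha+\epsilon_j).
\end{equation}
Since $\beta!\,\alpha!\leqslant(\beta+\alpha)!$, the multinomial and binomial theorems give
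\begin{equation}\label{bound}
k_\beta(z,z)\leqslant\sum_{\alpha\in\mathbb N^d}\frac{(|\beta|+a)_{|\alpha|}}{\alpha!}\,|z^\alpha|^2=(1-\|z\|^2)^{-|\beta|-a}\qquad(z\in\mathbb B^d).
\end{equation}

\subsection{Multishifts on Directed Trees}

In a rooted directed tree, $\Chi(v)$ is the set of children of a vertex $v$, the \emph{depth} $\alpha_v$ is its distance from the root, and the \emph{generation} $\mathcal G_n$ consists of the vertices of depth $n$. As in \cite{CPT}, all trees are countable and leafless. A tree is \emph{locally finite} if every $\Chi(v)$ is finite. It has \emph{finite branching index} if the vertices with two or more children have bounded depth. For a locally finite tree, this means that there are finitely many such vertices. The set $\{\rt\}$ and the sets $\Chi(v)$ partition the vertices, and we call them \emph{sibling classes}.

Let $\mathscr T_1,\dots,\mathscr T_d$ be rooted directed trees with vertex sets $V_1,\dots,V_d$. Their \emph{directed Cartesian product} $\mathscr T$ has vertex set $V=V_1\times\dots\times V_d$. Its edges lead from $v$ to the members of $\Chi_1(v),\dots,\Chi_d(v)$, where $\Chi_j(v)$ is obtained by replacing $v_j$ with each of its children. The depth of $v$ is $\alpha_v=(\alpha_{v_1},\dots,\alpha_{v_d})$. The product has \emph{finite joint branching index} if every factor has finite branching index. A \emph{block} is a product $C=C_1\times\dots\times C_d$ of sibling classes. The blocks partition $V$, and the vertices of a block $C$ have a common depth $\beta_C\in\mathbb N^d$.

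Let $\{e_v\}_{v\in V}$ be the standard basis of $l^2(V)$. A \emph{multishift} on $\mathscr T$ is a tuple $\Sl=(S_1,\dots,S_d)$ of bounded operators of the form $S_je_v=\sum_{u\in\Chi_j(v)}\lambda^{(j)}_ue_u$. Its adjoint is given by
\begin{equation}\label{adjoint}
(S_j^*f)(v)=\sum_{u\in\Chi_j(v)}\overline{\lambda^{(j)}_u}\,f(u),
\end{equation}
and we write $E=\bigcap_j\ker S_j^*$. When the factors are locally finite, the \emph{tree analog} $\Sa$, denoted by $S_{\boldsymbol\lambda_{\mathfrak C_a}}$ in \cite{CPT}, is defined by
\begin{equation}\label{Sa}
S_je_v=\frac{\omega_j(\alpha_v)}{\sqrt{\card\Chi(v_j)}}\sum_{u\in\Chi_j(v)}e_u .
\end{equation}
For fixed $j$, these vectors are mutually orthogonal and have norm at most $\max\{1,a^{-1/2}\}$. Hence $S_j$ is bounded.

\subsection{Overture}

The model theorem identifies $\Sa$ with the multiplication tuple for an operator-valued kernel assembled from the functions $k_\beta$; see Theorem \ref{main}. The proof in \cite{CPT} rests on three results:
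\begin{enumerate}
\item[(a)] a description of $E$ by systems of linear equations;
\item[(b)] the wandering subspace property, derived from (a) by a double induction;
\item[(c)] a formula for the moments of $\Sa$ and the mutual orthogonality of the spaces $\Sa^\alpha E$, both obtained by summing products of weights over descendants \cite[Lemma 5.2.7]{CPT}.
\end{enumerate}
The sequel \cite{CPT2} extends the model to more general weights and identifies the solution spaces in (a) with tensor products of hyperplanes. Property (b) now has a short proof, due to Eschmeier \cite[Lemma 2.1]{E}, for all graded tuples; see also \cite{GKT}. That argument does not give (c).

Our proof uses none of (a), (b), (c). The point is to take tensor products at the outset, for all of $l^2(V)$ rather than for $E$ alone. Up to a scalar depending only on the depth, $S_j$ is an isometry acting in the $j$th tensor factor. So it suffices to find a basis adapted to one isometry on one tree.

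The one-tree step is known. It is the von Neumann--Wold decomposition, written in a Haar-type basis. More generally, Budzy\'nski, Dymek, P{\l}aneta and Ptak \cite{BDPP} obtained a Wold-type decomposition for balanced shifts on a tree, and Dymek, P{\l}aneta and Ptak \cite{DPP} deduced that such shifts are orthogonal sums of classical weighted shifts. The product basis is a concrete case of the Wold decomposition for doubly commuting isometries (cf.\ \cite{Sl}), and splitting off a diagonal factor parallels the toral polar decomposition in \cite[Section 5.1]{CPT}. What we contribute is the observation that these simple devices prove the several-variable model theorem outright.

Section 2 constructs the basis. Section 3 proves the model theorem and deduces a classification. Section 4 is independent of both and records a direct proof of (b), the other principal result of \cite{CPT}.

\section{A Basis for Products of Directed Trees}

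Consider first a single locally finite rooted directed tree with vertex set $V$, and define
\[
We_v=\frac1{\sqrt{\card\Chi(v)}}\sum_{u\in\Chi(v)}e_u\qquad(v\in V).
\]
These unit vectors have disjoint supports, so $W$ is an isometry of $l^2(V)$. For each $v$, choose an orthonormal basis of the space of functions on $\Chi(v)$ with sum zero. This basis is empty if $v$ has only one child. Let $\mathcal B$ consist of $e_{\rt}$ and all the vectors so chosen. Each $b\in\mathcal B$ is supported in one sibling class, whose depth we denote by $\beta(b)$.

\begin{lemma}\label{haar}
The vectors $W^kb$ $(k\in\mathbb N,\ b\in\mathcal B)$ form an orthonormal basis of $l^2(V)$, and $W^kb$ is supported in $\mathcal G_{\beta(b)+k}$.
\end{lemma}

\begin{proof}
The space $l^2(\Chi(v))$ is the orthogonal sum of $\mathbb C\,We_v$ and the functions with sum zero. Summing over $v\in\mathcal G_n$ gives
\begin{equation}\label{step}
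l^2(\mathcal G_{n+1})=W\,l^2(\mathcal G_n)\oplus\operatorname{span}\{b\in\mathcal B:\beta(b)=n+1\}.
\end{equation}
Since $l^2(\mathcal G_0)=\mathbb C\,e_{\rt}$ and $W$ is isometric, induction on $n$ shows that the vectors $W^kb$ with $\beta(b)+k=n$ form an orthonormal basis of $l^2(\mathcal G_n)$.
\end{proof}

Now let $\mathscr T$ be the product of locally finite rooted directed trees $\mathscr T_1,\dots,\mathscr T_d$, and let $W_j$ and $\mathcal B_j$ be the objects just constructed for $\mathscr T_j$. Identify $l^2(V)$ with $l^2(V_1)\otimes\dots\otimes l^2(V_d)$ through $e_v=e_{v_1}\otimes\dots\otimes e_{v_d}$. From here on, $\mathcal B$ denotes the set of vectors $b=b_1\otimes\dots\otimes b_d$ with $b_j\in\mathcal B_j$. Each such $b$ is supported in one block, of depth $\beta(b)=(\beta(b_1),\dots,\beta(b_d))$. By Lemma \ref{haar}, the vectors
\begin{equation}\label{basis}
h_{b,\alpha}=W_1^{\alpha_1}b_1\otimes\dots\otimes W_d^{\alpha_d}b_d\qquad(b\in\mathcal B,\ \alpha\in\mathbb N^d)
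\end{equation}
form an orthonormal basis of $l^2(V)$, and $h_{b,\alpha}$ is supported on vertices of depth $\beta(b)+\alpha$.

\section{The Model for the Tree Analogs}

For a block $C$, put $\mathcal L_C=E\cap l^2(C)$.

\begin{theorem}[{\cite[Theorem 5.2.6]{CPT}}]\label{main}
Let $\mathscr T$ be a directed Cartesian product of $d$ locally finite rooted directed trees, of finite joint branching index, and let $a>0$. Then $\Sa$ is unitarily equivalent to the tuple of multiplications by $z_1,\dots,z_d$ on a reproducing kernel Hilbert space $\mathscr H$ of $E$-valued holomorphic functions on $\mathbb B^d$. The kernel of $\mathscr H$ is
\begin{equation}\label{kernel}
\kappa(z,w)=\sum_{C}\ \sum_{\alpha\in\mathbb N^d}\frac{\beta_C!\,(|\beta_C|+a)_{|\alpha|}}{(\beta_C+\alpha)!}\,z^\alpha\overline w^{\alpha}\,P_{\mathcal L_C},
\end{equation}
where $C$ runs over the blocks. Only finitely many of the spaces $\mathcal L_C$ are nonzero.
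\end{theorem}

\begin{remark}
This is the formula of \cite{CPT} in lighter notation. There a block $C$ is written $\mathsf{sib}_F(u)$, where $F=\{j:C_j\ne\{\rt_j\}\}$ and $u\in\Omega_F$ is a chosen vertex of $C$. The space $\mathcal L_{u,F}$ consists of those $f\in l^2(C)$ for which the sum in \eqref{adjoint} vanishes whenever $\Chi_j(v)\subseteq C$. Every other set $\Chi_j(v)$ is disjoint from $C$, so $\mathcal L_{u,F}=\mathcal L_C$. The block $\{\rt\}$ contributes the term $(1-\inp zw)^{-a}P_{\mathbb Ce_{\rt}}$.
\end{remark}

The theorem rests on the following lemma, which makes no assumption on the branching index.

\begin{lemma}\label{key}
Let $\Sa=(S_1,\dots,S_d)$ be the tree analog on a product of locally finite rooted directed trees. Then the following hold:
\begin{enumerate}
\item[(i)] $S_jh_{b,\alpha}=\omega_j(\beta(b)+\alpha)\,h_{b,\alpha+\epsilon_j}$ for all $b$, $\alpha$ and $j$.
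\item[(ii)] $\mathcal B$ is an orthonormal basis of $E$, and its members supported in a block $C$ form an orthonormal basis of $\mathcal L_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Sa}, on functions supported on vertices of a fixed depth $\gamma$, the operator $S_j$ agrees with $\omega_j(\gamma)\,I\otimes\dots\otimes W_j\otimes\dots\otimes I$. Taking $\gamma=\beta(b)+\alpha$ gives (i).

Since $\omega_j>0$, part (i) shows that the ranges of $S_1,\dots,S_d$ have the same closed span as the vectors $h_{b,\alpha}$ with $\alpha\ne0$. The orthogonal complement of this span is $E$, so the remaining vectors $h_{b,0}=b$ form a basis of $E$. Each of them lies in $l^2(C)$ or is orthogonal to it, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $\mathcal B$ is finite. Hence, by Lemma \ref{key}(ii), only finitely many $\mathcal L_C$ are nonzero.

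\smallskip
\noindent\textbf{Step I} (the space). For $f\in l^2(V)$ and $z\in\mathbb B^d$, set
\[
\phi_{b,\alpha}(z)=\sqrt{c_{\beta(b)}(\alpha)}\;z^\alpha\,b\in E,\qquad
(Uf)(z)=\sum_{b,\alpha}\inp{f}{h_{b,\alpha}}\,\phi_{b,\alpha}(z).
\]
By \eqref{bound}, $\sum_{b,\alpha}\|\phi_{b,\alpha}(z)\|^2=\sum_bk_{\beta(b)}(z,z)<\infty$. The Cauchy--Schwarz inequality then shows that the power series $Uf$ converges absolutely on $\mathbb B^d$, and that $U_z:f\mapsto(Uf)(z)$ is a bounded operator from $l^2(V)$ to $E$. The Taylor coefficients of $Uf$ determine all the numbers $\inp f{h_{b,\alpha}}$, so $U$ is injective. Give its range $\mathscr H$ the inner product that makes $U$ unitary. Then $\mathscr H$ is a Hilbert space of $E$-valued holomorphic functions, with bounded evaluations $\mathrm{ev}_z=U_zU^{-1}$.

\smallskip
\noindent\textbf{Step II} (the operators). By \eqref{ratio},
\[
z_j\,\phi_{b,\alpha}(z)=\omega_j(\beta(b)+\alpha)\,\phi_{b,\alpha+\epsilon_j}(z).
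\]
Comparing with Lemma \ref{key}(i), we see that the bounded operators $U_zS_j$ and $z_jU_z$ agree on the basis \eqref{basis}. They are therefore equal, so $US_jU^{-1}$ is multiplication by $z_j$.

\smallskip
\noindent\textbf{Step III} (the kernel). For $g\in E$ we have $U_w^*g=\sum_{b,\alpha}\inp g{\phi_{b,\alpha}(w)}h_{b,\alpha}$. Hence
\[
\kappa(z,w)g=U_zU_w^*g=\sum_{b,\alpha}\inp g{\phi_{b,\alpha}(w)}\,\phi_{b,\alpha}(z)=\sum_{b\in\mathcal B}k_{\beta(b)}(z,w)\,\inp gb\,b .
\]
Grouping the vectors $b$ by blocks and using Lemma \ref{key}(ii) gives \eqref{kernel}.
\end{proof}

\begin{remark}
Lemma \ref{key}(i) says that $\Sa$ is an orthogonal sum of classical multishifts, one for each $b\in\mathcal B$. Sending $h_{b,\alpha}$ to the normalized monomial $z^{\beta(b)+\alpha}$ identifies the summand. It is the multiplication tuple for the scalar kernel $(1-\inp zw)^{-a}$, restricted to the invariant subspace generated by $z^{\beta(b)}$.
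\end{remark}

\begin{example}
Let $d=2$, and suppose that in each factor the root $0$ has two children $1,2$ and every other vertex has one child. Then $\mathcal B_1=\mathcal B_2=\{e_0,(e_1-e_2)/\sqrt2\}$. Thus $\dim E=4$, and in the basis $\mathcal B$ the kernel is the diagonal matrix with entries $k_{(0,0)}$, $k_{(1,0)}$, $k_{(0,1)}$, $k_{(1,1)}$.
\end{example}

The next statement was proved in \cite{CPT2} for integer $a$ and finite joint branching index. Lemma \ref{key} gives it without either restriction.

\begin{corollary}
Let $a>0$ with $(a,d)\ne(1,1)$. The tree analogs $\Sa$ on two products $\mathscr T_1\times\dots\times\mathscr T_d$ and $\mathscr T_1'\times\dots\times\mathscr T_d'$ of locally finite rooted directed trees are unitarily equivalent if and only if, for all $j$ and $n$, the $n$th generations of $\mathscr T_j$ and $\mathscr T_j'$ have the same cardinality.
\end{corollary}

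\begin{proof}
Let $g_j(n)$ be the size of the $n$th generation of $\mathscr T_j$, with $g_j(-1)=0$. Let $m(\beta)$ be the number of $b\in\mathcal B$ with $\beta(b)=\beta$. By \eqref{step},
\[
m(\beta)=\prod_{j=1}^d\big(g_j(\beta_j)-g_j(\beta_j-1)\big),\qquad m(n\epsilon_j)=g_j(n)-g_j(n-1).
\]
So $m$ and $(g_1,\dots,g_d)$ determine each other. By Lemma \ref{key}(i), $m$ determines $\Sa$ up to unitary equivalence. It remains to recover $m$ from $\Sa$.

First, $\beta$ is determined by the function $c_\beta$. Indeed, $c_\beta(\epsilon_j)=(|\beta|+a)/(\beta_j+1)$, which suffices when $d=1$ and $a\ne1$. When $d\geqslant2$, the ratio
\[
\frac{c_\beta(\epsilon_1+\epsilon_2)}{c_\beta(\epsilon_1)\,c_\beta(\epsilon_2)}=1+\frac1{|\beta|+a}
\]
determines $|\beta|$, and then $c_\beta(\epsilon_j)$ determines $\beta_j$. Next, Lemma \ref{key}(i) and \eqref{ratio} give $\Sa^{*\alpha}\Sa^\alpha b=c_{\beta(b)}(\alpha)^{-1}b$ for $b\in\mathcal B$. Consequently
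\[
m(\beta)=\dim\big\{g\in E:\Sa^{*\alpha}\Sa^\alpha g=c_\beta(\alpha)^{-1}g\ \text{ for all }\alpha\in\mathbb N^d\big\},
\]
and this is a unitary invariant.
\end{proof}

\section{Wandering Subspace Property}

For $\Sa$, the wandering subspace property is visible in Lemma \ref{key}. For arbitrary weights it is the main result of \cite[Chapter 4]{CPT}, where the trees are assumed to be locally finite. The proof below does not need that assumption. It is the graded Nakayama argument of \cite[Lemma 2.1]{E}, carried out in the orthogonal complement, and we claim no novelty for the idea.

\begin{theorem}
If $\Sl$ is a commuting multishift on a directed Cartesian product of rooted directed trees, then the spaces $\Sl^\alpha E$ $(\alpha\in\mathbb N^d)$ span a dense subspace of $l^2(V)$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the orthogonal complement of their span. It is invariant under every $S_j^*$. Suppose $\mathcal N\neq\{0\}$, and choose $f\in\mathcal N$ and $u\in V$ with $f(u)\ne0$ and $n=|\alpha_u|$ as small as possible. Let $g$ equal $f$ where $|\alpha_v|=n$, and $0$ elsewhere. By \eqref{adjoint}, $S_j^*g$ equals $S_j^*f$ where $|\alpha_v|=n-1$, and $0$ elsewhere. Since $S_j^*f\in\mathcal N$, minimality gives $S_j^*g=0$. Thus $g\in E$, and so $0=\inp fg=\|g\|^2\geqslant|f(u)|^2$, a contradiction.
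\end{proof}

\section*{Afterword}

The proof of Lemma \ref{key} never uses the formula for $\omega_j$. It applies to any bounded positive functions of the depth in their place. For every multishift of this form, the trees matter, up to unitary equivalence, only through the sizes of their generations. Questions about such a tuple therefore reduce to questions about an orthogonal sum of classical multishifts.

\end{document}
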